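\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\renewcommand{\Pr}{\mathrm P}
\newcommand{\E}{\mathrm E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\mix}{t_{\mathrm{mix}}}
\newcommand{\sep}{t_{\mathrm{sep}}}
\newcommand{\mixn}{t_{\mathrm{mix}}^{(n)}}
\newcommand{\sepn}{t_{\mathrm{sep}}^{(n)}}
\newcommand{\dsep}{d_{\mathrm{sep}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

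\title[Total variation and separation cutoffs]{A short proof that neither of total variation cutoff and separation cutoff implies the other}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence of Markov chains has cutoff when its distance to equilibrium falls from near $1$ to near $0$ over a negligible stretch of time. Hermon, Lacoin and Peres showed that cutoff in total variation and cutoff in separation do not imply one another, even for lazy simple random walks on graphs of maximal degree at most $7$. We give a short and elementary proof of their theorem. Both counter-examples come from one construction, have maximal degree $3$, and contain a single cycle. The proof needs neither expanders nor large deviations.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_t)_{t\ge0}$ be an irreducible Markov chain on a finite set $\Omega$, with transition matrix $P$ and stationary distribution $\pi$. All the chains whose mixing we study are reversible, $\pi(x)P(x,y)=\pi(y)P(y,x)$, and lazy, $P(x,x)\ge1/2$. The main instance is the \textbf{\emph{lazy simple random walk}} (SRW) on a connected simple graph $G=(V,E)$. It stays put with probability $1/2$ and otherwise moves to a uniformly chosen neighbor, and it has $\pi(x)=\deg(x)/(2|E|)$.

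Set $h_t(x,y):=P^t(x,y)/\pi(y)$. By reversibility this is symmetric in $x$ and $y$. The worst-case \textbf{\emph{total-variation}} and \textbf{\emph{separation distances}} are
\begin{equation}\label{eq:dist}
d(t):=\max_{x}\sum_y\pi(y)\big(1-h_t(x,y)\big)_+,
\qquad
\dsep(t):=1-\min_{x,y}h_t(x,y).
\end{equation}
Both are non-increasing in $t$. We write $\mix(\eps)$ and $\sep(\eps)$ for the first times at which they are at most $\eps$. A sequence of chains indexed by $n$ has \textbf{\emph{total-variation cutoff}} if
\[
\forall\eps\in(0,1/2],\qquad \lim_{n\to\infty}\mixn(\eps)/\mixn(1-\eps)=1,
\]
and \textbf{\emph{separation cutoff}} if the same holds for $\sepn$.

The two mixing times are comparable, as $\mix(\eps)\le\sep(\eps)\le2\mix(\eps/4)$ (see \cite{LPW}). For chains on a segment the two cutoffs are in fact the same property.

\begin{atheorem}[Diaconis and Saloff-Coste \cite{DSC}, Ding, Lubetzky and Peres \cite{DLP}]
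For lazy birth and death chains, each of the two cutoffs implies the other.
\end{atheorem}

Ding, Lubetzky and Peres \cite[Question 5.1]{DLP} asked whether this extends to all lazy reversible chains. Hermon, Lacoin and Peres \cite[Theorem 1.1]{HLP} answered in the negative by proving the following theorem, with $7$ in place of $3$. The purpose of this note is to give a simpler proof.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{itemize}
\item[(i)] There is a sequence of lazy reversible chains with total-variation cutoff and no separation cutoff, and another with separation cutoff and no total-variation cutoff.
\item[(ii)] Both can be taken to be sequences of lazy SRWs on graphs of maximal degree $3$.
\end{itemize}
\end{theorem}

The only earlier proof we know of is that of \cite{HLP}. It first analyzes weighted chains, one of them through local large deviation estimates. It then imitates them by graphs built around expanders, with enough symmetry to make certain hitting distributions exactly uniform. The remaining starting points are treated by Cheeger and $\ell_2$ bounds. Here we work with the graphs from the outset. Both distances are computed, for both examples at once, from the exit law of a single trap. Besides textbook facts about finite chains (\S~\ref{sec:pre}), we use only the continuity theorem for Laplace transforms and the weak law of large numbers.

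\begin{remark}
The degree bound is optimal, since long paths and cycles have neither cutoff. Beyond the theorem, \cite{HLP} obtains further properties of its examples: expansion, narrow cutoff windows and, for weighted chains, extremal pre-cutoff ratios. We do not recover these additions. In particular our graphs are not expanders.
\end{remark}

\subsection{Organization of the note}
We explain the idea and its sources in \S~\ref{sec:overview}. General estimates are stated in \S~\ref{sec:pre} and proved in the appendix. In \S~\ref{sec:graphs} we build the graphs and compute their distances to equilibrium. The two counter-examples are read off in \S~\ref{sec:examples}.

\section{An overview of the construction}\label{sec:overview}

\subsection{A walk which only moves towards the center of mass}
Our graphs have the shape shown in Figure~\ref{fig:graph}. A binary tree, which we call a trap, hangs from each black vertex. The trap at $z$ carries almost all of the stationary mass. As one moves away from $z$, the paths become much longer and the traps much smaller. In a suitable limit the walk spends a mean-one exponential time in each trap and then moves to the next one in the direction of $z$. At $w$ it chooses a branch by a fair coin toss.

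\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,
 site/.style={circle,fill,inner sep=1.8pt},
 junc/.style={circle,draw,inner sep=1.6pt}]
\node[site,label=above:{$a_n$}] (an) at (0,0) {};
\node[site,label=above:{$a_1$}] (a1) at (1.4,0) {};
\node[junc,label=above:{$w$}] (w) at (2.3,0) {};
\node[site,label=above:{$b_n$}] (bn) at (3.8,0.8) {};
\node[site,label=above:{$b_1$}] (b1) at (5.2,0.8) {};
\node[site,label=below:{$c_{2n}$}] (cn) at (3.2,-0.8) {};
\node[site,label=below:{$c_1$}] (c1) at (5.8,-0.8) {};
\node[junc,label=above:{$o$}] (o) at (6.7,0) {};
\node[site,label=above:{$z$}] (z) at (7.3,0) {};
\node[site,label=above:{$e_1$}] (e1) at (8.2,0) {};
\node[site,label=above:{$e_m$}] (em) at (11.6,0) {};
\draw (a1)--(w)--(bn) (w)--(cn) (b1)--(o)--(z)--(e1) (c1)--(o);
\draw[dashed] (an)--(a1) (bn)--(b1) (cn)--(c1) (e1)--(em);
\end{tikzpicture}
\caption{The skeleton, not to scale. The two examples correspond to $m=3n$ and $m=0$.}
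\label{fig:graph}
\end{figure}

Total variation is governed by the longest journey to $z$. For separation we must know when $h_t(u,v)$ reaches $1$. If $v\ne z$ lies on a route from $u$ to $z$, then at any positive time the walk from $u$ has a positive chance of being in the trap of $v$. That trap has vanishing mass, so $h_t(u,v)$ diverges and the pair is irrelevant. For every other pair, the relevant time is the sum of the journeys to $z$ from $u$ and from $v$.

The journey from $a_n$ takes about $2n$ or $3n$, depending on the coin. When $m=0$ this rules out total-variation cutoff. In separation the coin is hidden by the pair $(b_n,c_{2n})$, which needs time $3n$. When $m=3n$ the coin is hidden in total variation by $e_{3n}$, but separation detects it through the pair $(a_n,e_{3n})$.

\subsection{Related constructions}
Using two routes of unequal duration to destroy cutoff is due to Aldous (see \cite[Chapter 18]{LPW}). A version with overwhelming bias appears in Lacoin \cite{Lac}. Adding a second arm, so that only separation detects the two routes, is the idea of \cite[Example 2]{HLP}. That a meeting place of small mass can make $h_t$ very large is the idea behind \cite[Example 3]{HLP}; see also \cite{HP}. In those works this effect determines the separation cutoff time and has to be quantified by large deviations. We use it only to discard pairs, and for that a crude bound is enough.

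Binary trees attached to a path, with sizes inversely proportional to rapidly growing distances, were introduced by Peres and Sousi \cite{PS} to construct a tree with cutoff. We avoid their variance and coupling estimates by separating the scales while the number of traps is fixed. The exponential exit laws which then appear are a classical phenomenon \cite{Kei}.

\section{Preliminaries}\label{sec:pre}

We write $\Pr_x$ and $\E_x$ for the law and expectation of the chain started at $x$. For a non-empty set $D$ let
\[
T_D:=\inf\{t\ge0: X_t\in D\},\qquad
g_D(x,y):=\sum_{t\ge0}\Pr_x[X_t=y,\ T_D>t].
\]
Braces around singletons are omitted. As in \cite{HLP}, $T_z^{x,y}$ denotes the sum of two independent variables distributed as $T_z$ under $\Pr_x$ and under $\Pr_y$.

\begin{fact}\label{fact:diag}
For a finite irreducible lazy reversible chain and any state $z$, the sequence $h_t(z,z)$ is non-increasing with limit $1$, and
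$\sum_{t\ge0}(h_t(z,z)-1)=\E_\pi T_z$.
\end{fact}

The first assertion holds because the eigenvalues of $P$ are non-negative. The second is \cite[Lemma 2.11]{AF}. We also need the electrical description of the walk \cite[Chapter 2]{LP}, in which laziness contributes a factor $2$.

\begin{fact}\label{fact:network}
Consider lazy SRW on a finite connected graph whose edges have unit resistance. Ground $D$ and send a unit current from $x\notin D$. Let $U$ be the voltage and $R=U(x)$ the effective resistance. Then
\[
g_D(x,y)=2\deg(y)U(y),\qquad 0\le U\le R\le\dist(x,D),
\]
and $\Pr_x[X_{T_D}=v]$ is the current entering $v\in D$.
\end{fact}

Let $\vol(C):=\sum_{y\in C}\deg(y)$. Summing over $y$ in the component $C$ of $x$ in $G\setminus D$ gives
\begin{equation}\label{eq:hit}
\E_xT_D\le2\dist(x,D)\vol(C).
\end{equation}

The next lemma collects the bounds we use on the two distances. Its short proof is in the appendix. The first inequality in (i), and the decomposition behind it, are those of \cite[Lemma 3.5]{HLP}.

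\begin{lemma}\label{lem:general}
Consider a finite irreducible lazy reversible chain. Let $x,y,z$ be states, $A,S$ non-empty sets of states, and $t\ge0$, $s\ge1$ integers.
\begin{itemize}
\item[(i)] We have $h_t(x,y)\ge\bbP[T_z^{x,y}\le t]$ and
$d(t+s)\le\max_u\Pr_u[T_z>t]+\E_\pi T_z/s$.
\item[(ii)] We have $h_t(x,y)\ge\Pr_x[T_y\le t]\,P^t(y,A)^2/\pi(A)$.
\item[(iii)] We have
\[
\dsep(t)\ge\bbP[T_z^{x,y}>t+s]-\frac1s\Big(\E_\pi T_z+\frac{g_z(x,y)}{\pi(y)}\Big).
\]
\item[(iv)] If $t\ge2s$, then
\[
h_t(x,y)\ge\Pr_x[T_S\le s]\,\Pr_y[T_S\le s]\,
\min\{h_k(u,v): u,v\in S,\ t-2s\le k\le t\}.
\]
\end{itemize}
\end{lemma}

\section{A family of graphs of maximal degree three}\label{sec:graphs}

Throughout this section $n\ge1$ and $m\in\{0,3n\}$ are fixed, $K$ is a power of $4$, and $N:=K^{9n}$. All limits are taken as $K\to\infty$, and implicit constants may depend on $n$.

\subsection{The construction}

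\emph{Step 1: the skeleton.} Start with two vertices $w,o$ and the set of \textbf{\emph{sites}}
\[
S:=\{z\}\cup\{a_1,\dots,a_n\}\cup\{b_1,\dots,b_n\}\cup\{c_1,\dots,c_{2n}\}\cup\{e_1,\dots,e_m\}.
\]
Put $a_0:=w$, $b_0=c_0:=o$ and $e_0:=z$. Using paths with new, disjoint interiors, join
\begin{itemize}
\item each $a_j$ ($j\ge1$) to $a_{j-1}$ by a path of length $r(a_j):=K^{3n+j}$;
\item each $b_j$, $c_j$, $e_j$ ($j\ge1$) to $b_{j-1}$, $c_{j-1}$, $e_{j-1}$ respectively, by a path of length $r(b_j)=r(c_j)=r(e_j):=K^j$;
\item $w$ to each of $b_n$ and $c_{2n}$ by a path of length $K^{3n}$;
\item $o$ to $z$ by a single edge.
\end{itemize}

\emph{Step 2: the traps.} Put $r(z):=\sqrt K$. For each site $u$ take a complete binary tree $B_u$ with $N/(4r(u))-1$ vertices, and join its root to $u$ by an edge.

\medskip

The resulting graph $G(n,m,K)=(V,E)$ is simple and connected, has maximal degree $3$, and has exactly one cycle. The skeleton has $O(K^{4n})$ vertices and $\vol(B_u)\sim N/(2r(u))$. Hence $A:=V\setminus B_z$ has volume $O(N/K)$, and
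\begin{equation}\label{eq:mass}
|E|=O(N/\sqrt K),\qquad \pi(A)\to0.
\end{equation}

Let $Y$ be the continuous-time chain on $S$ which is absorbed at $z$ and otherwise jumps at rate $1$ along the arrows
\[
a_n\to\dots\to a_1,\quad b_n\to\dots\to b_1\to z,\quad
c_{2n}\to\dots\to c_1\to z,\quad e_m\to\dots\to e_1\to z,
\]
and from $a_1$ to $b_n$ or $c_{2n}$ with probability $1/2$ each. Let $Q$ be its jump matrix and $\tau_u$ its absorption time when started at $u$.

\begin{definition}
Two sites $u,v\ne z$ are \textbf{\emph{linked}} if they are equal or $Y$ can go from one of them to the other. All other pairs of sites are \textbf{\emph{unlinked}}.
\end{definition}

Up to order, the unlinked pairs are
\begin{equation}\label{eq:unlinked}
(u,z)\text{ with }u\in S,\qquad (a_i,e_j),\ (b_i,e_j),\ (c_i,e_j),\qquad (c_j,b_i).
\end{equation}

\begin{proposition}\label{prop:profile}
For every integer $t\ge1$, lazy SRW on $G(n,m,K)$ satisfies
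\begin{align*}
\lim_{K\to\infty}d(tN)&=F(t):=\max_{u\in S}\bbP[\tau_u>t],\\
\lim_{K\to\infty}\dsep(tN)&=F_{\mathrm{sep}}(t):=\max_{(u,v)\ \mathrm{unlinked}}\bbP[\tau_u+\tau'_v>t],
\end{align*}
where $\tau'_v$ is a copy of $\tau_v$ independent of $\tau_u$.
\end{proposition}

The same formulas define $F$ and $F_{\mathrm{sep}}$ as continuous functions on $(0,\infty)$.

\subsection{Hitting times}

The walk reaches a site in negligible time:
\begin{equation}\label{eq:sites}
\max_{x\in V}\E_xT_S=o(N).
\end{equation}
Indeed, \eqref{eq:hit} gives the bound $O(|E|\log N)=O(N\log K/\sqrt K)$ if $x$ is in a trap. If $x\notin S$ is in the skeleton, then so is its component in $G\setminus S$, and \eqref{eq:hit} gives $O(K^{8n})$.

Once at a site, the walk imitates $Y$ on the time scale $N$.

\begin{lemma}\label{lem:step}
Let $u\ne z$ be a site, $D:=S\setminus\{u\}$ and $\sigma:=T_D$. For all $v\in D$ and $\lambda\ge0$,
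\[
\E_u\big[e^{-\lambda\sigma/N};\,X_\sigma=v\big]\to\frac{Q(u,v)}{1+\lambda}.
\]
\end{lemma}

\begin{proof}
Send a unit current from $u$ to $D$. The trap $B_u$ is a dead end, so $U=R$ on it. The current leaves $u$ through the path of length $r(u)$ and through at most one other path, of length at least $Kr(u)$. The first path ends at the site to which $Y$ jumps from $u$, with two exceptions.
\begin{itemize}
\item If $u\in\{b_1,c_1\}$ it ends at $o$. The remaining resistance is at most $1$, and a fraction $K/(K+1)$ of the current reaching $o$ goes to $z$.
\item If $u=a_1$ it ends at $w$. The remaining resistance is $K^{3n}/2=o(r(u))$, and the current splits equally between $b_n$ and $c_{2n}$.
\end{itemize}
In all cases the series and parallel laws give
\[
R\sim r(u)\qquad\text{and}\qquad\Pr_u[X_\sigma=v]\to Q(u,v).
\]

Let $\varphi(y):=\E_y[e^{-\lambda\sigma/N};X_\sigma=v]$ and $\theta:=e^{\lambda/N}-1$, so that $N\theta\to\lambda$. Multiply the identity
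$1-e^{-\lambda\sigma/N}=\theta\sum_{t=0}^{\sigma-1}e^{-\lambda(\sigma-t)/N}$
by the indicator of $\{X_\sigma=v\}$ and take expectations. The Markov property at time $t$ yields
\begin{equation}\label{eq:resolvent}
\Pr_u[X_\sigma=v]-\varphi(u)=\theta\sum_y g_D(u,y)\varphi(y).
\end{equation}
Traps other than $B_u$ are not visited before $\sigma$. By Fact~\ref{fact:network} the skeleton contributes $O(RK^{4n})=o(N)$ to the sum, while
\[
\sum_{y\in B_u}g_D(u,y)=2R\vol(B_u)\sim N.
\]
For $y\in B_u$ we have $\varphi(y)=\E_y[e^{-\lambda T_S/N}]\varphi(u)=\varphi(u)+o(1)$, uniformly in $y$, by \eqref{eq:sites}. So \eqref{eq:resolvent} reads $Q(u,v)-\varphi(u)=\lambda\varphi(u)+o(1)$.
\end{proof}

Thus $(\sigma/N,X_\sigma)$ converges in law to the time and destination of the first jump of $Y$. Since $Y$ makes at most $3n$ jumps, the strong Markov property shows that for all sites $u,v$ and all $\delta>0$,
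\begin{gather}
\text{under }\Pr_u,\quad T_z/N\to\tau_u\ \text{ in law},\label{eq:law}\\
\liminf\Pr_u[T_v\le\delta N]>0\quad\text{if $u=v$ or $Y$ can go from $u$ to $v$}.\label{eq:reach}
\end{gather}
Combining \eqref{eq:sites} and \eqref{eq:law}, we get for $t>\delta>0$
\begin{equation}\label{eq:tail}
\max_{x\in V}\Pr_x[T_z>tN]\le F(t-\delta)+o(1).
\end{equation}
For a large fixed $t$ the right side is eventually below $1/2$, so $\max_x\E_xT_z=O(N)$ by the Markov property. From $B_z$ we have $T_z=T_S$. Therefore
\begin{equation}\label{eq:frompi}
\E_\pi T_z\le\max_x\E_xT_S+\pi(A)\max_x\E_xT_z=o(N).
\end{equation}
Lastly, a walk started at a site $v$ cannot leave $A$ before hitting $z$. Hence for $k\le tN$,
\begin{equation}\label{eq:stay}
P^k(v,A)\ge\Pr_v[T_z>tN]=\bbP[\tau_v>t]+o(1).
\end{equation}

\subsection{Proof of Proposition \ref{prop:profile}}

Fix $\delta\in\{1/4,1/8,\dots\}$ and let $s:=\delta N$, which is an integer for large $K$. We prove four bounds. The proposition follows from them by letting $\delta\to0$.

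\medskip
\emph{Total variation, lower bound.} By \eqref{eq:stay} and \eqref{eq:mass},
\[
d(tN)\ge\max_{v\in S}P^{tN}(v,A)-\pi(A)\ge F(t)-o(1).
\]

\emph{Total variation, upper bound.} By Lemma~\ref{lem:general}(i), \eqref{eq:tail} and \eqref{eq:frompi},
\[
d(tN)\le\max_x\Pr_x[T_z>(t-\delta)N]+o(1)\le F(t-2\delta)+o(1).
\]

\emph{Separation, upper bound.} Let $u,v$ be sites. The following estimates are uniform in $k\in[(t-2\delta)N,tN]$. If $u,v$ are unlinked, Lemma~\ref{lem:general}(i) and \eqref{eq:law} give
\[
h_k(u,v)\ge1-F_{\mathrm{sep}}(t-2\delta)-o(1).
\]
If they are linked, we may order them so that \eqref{eq:reach} applies. As $v\ne z$ we have $\bbP[\tau_v>t]>0$. Then Lemma~\ref{lem:general}(ii), \eqref{eq:stay} and \eqref{eq:mass} give
\[
h_k(u,v)\ge\Pr_u[T_v\le\delta N]\,\frac{\bbP[\tau_v>t]^2-o(1)}{\pi(A)}\to\infty.
\]
By Lemma~\ref{lem:general}(iv) and \eqref{eq:sites} we conclude that $\dsep(tN)\le F_{\mathrm{sep}}(t-2\delta)+o(1)$.

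\medskip
\emph{Separation, lower bound.} We claim that $g_z(u,v)/\pi(v)=o(N)$ for each pair $(u,v)$ in \eqref{eq:unlinked}. Given this, Lemma~\ref{lem:general}(iii), \eqref{eq:law} and \eqref{eq:frompi} yield
\[
\dsep(tN)\ge F_{\mathrm{sep}}(t+\delta)-o(1).
\]
Unless $(u,v)=(c_j,b_i)$, every path from $u$ to $v$ contains $z$, and $g_z(u,v)=0$. In the remaining case send a unit current from $c_j$ to $z$. It flows only along the cycle and the edge $\{o,z\}$, so $U(o)=1$. Also $U(c_j)\le\dist(c_j,z)=O(K^{2n})$. The voltage is affine along the arc from $o$ to $c_j$ through $w$. This arc has length at least $K^{3n}$, and $b_i$ lies on it at distance $O(K^n)$ from $o$. Hence
\[
U(b_i)\le1+O(K^{2n}\cdot K^n/K^{3n})=O(1).
\]
By Fact~\ref{fact:network} and \eqref{eq:mass}, $g_z(c_j,b_i)/\pi(b_i)=4|E|\,U(b_i)=o(N)$. \qed

\section{The two counter-examples}\label{sec:examples}

We now let $n\to\infty$, with either $m=3n$ or $m=0$. By Proposition~\ref{prop:profile} we can choose $K_n$ so large that lazy SRW on $G(n,m,K_n)$ satisfies, with $N_n:=K_n^{9n}$,
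\begin{equation}\label{eq:choice}
|d(tN_n)-F(t)|+|\dsep(tN_n)-F_{\mathrm{sep}}(t)|\le1/n
\qquad\text{for }t=1,\dots,7n.
\end{equation}
Let $\gamma_k(t)$ be the probability that a sum of $k$ independent mean-one exponential variables exceeds $t$. It increases with $k$, and
\[
\bbP[\tau_u>t]=\gamma_j(t)\ \text{ for }u\in\{b_j,c_j,e_j\},\qquad
\bbP[\tau_{a_j}>t]=\tfrac12\gamma_{n+j}(t)+\tfrac12\gamma_{2n+j}(t).
\]
For fixed $k\ge1$, the law of large numbers gives
\begin{equation}\label{eq:lln}
\lim_{n\to\infty}\gamma_{kn}(\lfloor\alpha n\rfloor)=
\begin{cases}1&\text{if }0<\alpha<k,\\0&\text{if }\alpha>k.\end{cases}
\end{equation}

\subsection{Total-variation cutoff without separation cutoff}

\begin{example}\label{ex:1}
Take lazy SRW on $G(n,3n,K_n)$.
\end{example}

The maximum defining $F$ is attained at $e_{3n}$. By \eqref{eq:unlinked}, the one defining $F_{\mathrm{sep}}$ is attained at $(a_n,e_{3n})$. Thus
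\[
F=\gamma_{3n},\qquad F_{\mathrm{sep}}=\tfrac12\gamma_{5n}+\tfrac12\gamma_{6n}.
\]
By \eqref{eq:choice}, \eqref{eq:lln} and the monotonicity of the distances,
\[
\frac{\mixn(\eps)}{nN_n}\to3\ \text{ for all }\eps\in(0,1),
\qquad\text{whereas}\qquad
\frac{\sepn(1/4)}{\sepn(3/4)}\to\frac65.
\]

\subsection{Separation cutoff without total-variation cutoff}

\begin{example}\label{ex:2}
Take lazy SRW on $G(n,0,K_n)$.
\end{example}

Now the first maximum is attained at $a_n$. The only unlinked pairs are $(u,z)$ and $(c_j,b_i)$. Each involves at most $3n$ jumps of $Y$ in total, and $(c_{2n},b_n)$ involves exactly $3n$. Thus
\[
F=\tfrac12\gamma_{2n}+\tfrac12\gamma_{3n},\qquad F_{\mathrm{sep}}=\gamma_{3n},
\]
and in the same way
\[
\frac{\sepn(\eps)}{nN_n}\to3\ \text{ for all }\eps\in(0,1),
\qquad\text{whereas}\qquad
\frac{\mixn(1/4)}{\mixn(3/4)}\to\frac32.
\]
Examples~\ref{ex:1} and~\ref{ex:2} together prove both parts of Theorem~\ref{thm:main}. \qed

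\appendix

\section{Proof of Lemma \ref{lem:general}}

For any non-empty set $D$, the strong Markov property gives
\begin{equation}\label{eq:markov}
h_t(x,y)=\E_x\big[h_{t-T_D}(X_{T_D},y);\,T_D\le t\big]+\frac{\Pr_x[X_t=y,\ T_D>t]}{\pi(y)}.
\end{equation}
Take $D=\{z\}$, and expand $h_k(z,y)=h_k(y,z)$ by the same formula, whose last term then vanishes. With $T:=T_z^{x,y}$ we obtain
\begin{equation}\label{eq:decomp}
h_t(x,y)=\bbE\big[h_{t-T}(z,z);\,T\le t\big]+\frac{\Pr_x[X_t=y,\ T_z>t]}{\pi(y)}.
\end{equation}

(i) The first bound follows from \eqref{eq:decomp}, as $h_k(z,z)\ge1$. It implies
$1-h_{t+s}(x,y)\le\Pr_x[T_z>t]+\Pr_y[T_z>s]$.
Insert this in \eqref{eq:dist} and apply Markov's inequality.

\medskip

(ii) By \eqref{eq:decomp} with $z=y$ and Fact~\ref{fact:diag}, $h_t(x,y)\ge\Pr_x[T_y\le t]\,h_{2t}(y,y)$. By reversibility and the Cauchy--Schwarz inequality,
\[
h_{2t}(y,y)=\sum_u\frac{P^t(y,u)^2}{\pi(u)}\ge\frac{P^t(y,A)^2}{\pi(A)}.
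\]

(iii) By \eqref{eq:decomp} and Fact~\ref{fact:diag}, the numbers $\eta_k:=h_k(x,y)-\bbP[T\le k]$, $k\ge0$, are non-negative and have sum $M:=\E_\pi T_z+g_z(x,y)/\pi(y)$. So $\eta_k\le M/s$ for some $k\in\{t+1,\dots,t+s\}$. For this $k$,
\[
\dsep(t)\ge\dsep(k)\ge1-h_k(x,y)\ge\bbP[T>t+s]-M/s.
\]

(iv) Let $\mu$ be the minimum in the statement. For $u\in S$ and $t-s\le k\le t$, formula \eqref{eq:markov} with $D=S$ gives $h_k(u,y)=h_k(y,u)\ge\Pr_y[T_S\le s]\,\mu$. Applying \eqref{eq:markov} once more, from $x$, gives $h_t(x,y)\ge\Pr_x[T_S\le s]\,\Pr_y[T_S\le s]\,\mu$. \qed

\end{document}
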